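\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}

\begin{document}
\title{The Capacity of Robust Private Information Retrieval\\ with Colluding Databases via Hermite Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In robust $T$-private information retrieval (PIR), $M$ databases hold copies of the same $K$ messages. A user must recover one message from the answers of any $N$ databases, and no $T$ databases together may learn which one. Sun and Jafar proved that the capacity of this problem is $\left(1+T/N+\cdots+T^{K-1}/N^{K-1}\right)^{-1}$. We give a short, self-contained proof. The layered query construction of earlier proofs is replaced by one formula: each answer is a polynomial in $K$ variables, shifted and truncated in the variable of the desired message. The scheme works because a polynomial of degree less than $NT$ is specified equally well by $T$ Taylor coefficients at each of $N$ points, which lets the user cancel interference, and by $N$ Taylor coefficients at each of $T$ points, which gives privacy. It attains capacity exactly, with zero error, over every field with at least $M$ elements. Robustness needs no separate argument.
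\end{abstract}

\section{Introduction}
Private information retrieval (PIR) lets a user read a record from replicated databases without disclosing which record is read \cite{CGKS}. For long messages the cost is dominated by the download, and the best possible ratio of message size to download size is called the capacity. Sun and Jafar determined it first for non-colluding databases \cite{SJ_PIR}. They then treated the case in which any $T$ databases may pool their queries, and only $N$ out of $M$ databases, not known beforehand, will answer \cite{SJ}. With $K$ messages, the capacity is $\left(1+T/N+\cdots+T^{K-1}/N^{K-1}\right)^{-1}$.

The converse in \cite{SJ} has since been reduced to a short recursion \cite{SJ_Multi,ZX}, so most of the work in a proof now lies in achievability. The scheme of \cite{SJ} downloads sums of message symbols in $K$ layers. It prescribes a number of sums for every subset of the messages, encodes each undesired message in $2^{K-2}$ MDS-coded blocks whose lengths depend on the layer, and matches these blocks across messages and adjacent layers. The rate is found by summing over the layers, and the codes are then lengthened to obtain robustness.

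Several other capacity-achieving schemes are known. For $M=N$, Zhang and Xu minimize the message length \cite{ZX}. Xu and Zhang need only one MDS code, of length $N$, but they solve recurrences for the number of sums of each type and build matrices that place these sums among the databases \cite{XZ}. Array codes reduce the field size further \cite{XZZ}. D'Oliveira and El Rouayheb start from a secret sharing scheme and reach capacity by two combinatorial transformations, refinement and lifting \cite{DE}. The recent scheme of R.~Sun and Y.~Zhang allows coded storage as well as unresponsive and Byzantine databases, and it again divides the queries into blocks indexed by subsets of the messages \cite{SZ}.

The contribution of this work is an achievability proof that needs no enumeration of subsets, no allocation of side information and no recursion. We assign a variable $z_k$ to message $k$ and a field element $\alpha_n$ to database $n$. When message $\theta$ is desired, the answer of database $n$ is
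\begin{equation}\label{eq:formula}
A_n=\sum_{k=1}^K z_k^T\, f_k(z_1,\ldots,z_\theta+\alpha_n,\ldots,z_K)\ \bmod z_\theta^N,
\end{equation}
where the coefficients of the polynomial $f_k$ are secret linear combinations of the symbols of message $k$. The rate follows by counting the monomials in a cube with one corner removed. Correctness and privacy follow from univariate interpolation, for all $M\geq N$ at once.

We keep two ideas of \cite{SJ}: each message is scrambled by a random full-rank map, and the undesired messages are coded so that their sum can be decoded and cancelled. Shifting in the coordinate of the desired message is familiar from the schemes for $T=1$ in \cite{CGKS,TSC}. Codes whose symbols are truncated Taylor expansions are known as multiplicity codes \cite{RT,KSY}, and derivatives have been used in PIR to reduce total communication or storage \cite{WY,ALS}. To our knowledge, what is new is the scheme (\ref{eq:formula}), and with it the use of such codes to attain the capacity for finite $K$. The converse is the recursion of \cite{SJ_Multi,ZX}, proved in full for completeness.

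{\it Notation: $[a:b]$ is the set of integers from $a$ to $b$, and is empty if $b<a$. For a set $\mathcal{I}$ of indices, $A_{\mathcal{I}}=(A_i)_{i\in\mathcal{I}}$. We write $X\sim Y$ when $X$ and $Y$ have the same distribution. For a vector space $U$, the polynomials in $x$ of degree less than $b$ with coefficients in $U$ form the space $U[x]_{<b}$. The polynomial $f \bmod x^b$ is obtained from $f$ by deleting all terms divisible by $x^b$. A superscript $T$ is always a power, never a transpose.}

\section{Problem Statement}
We use the model of \cite{SJ}, with $K\geq 1$ and $1\leq T\leq N\leq M$.

\subsection{$T$-private PIR}
Each of $N$ databases holds independent, uniformly distributed messages $W_1,\ldots,W_K$, with $H(W_k)=L$. A user who wants $W_\theta$ draws a tuple $Q^{[\theta]}$ of queries, independently of the messages, and sends $Q_n^{[\theta]}$ to database $n$. The database applies a fixed function to its query and the messages, and returns the result $A_n^{[\theta]}$. For all $\theta,\theta'\in[1:K]$ and all sets $\cT$ of $T$ databases, we require
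\begin{align}
&\mbox{[Correctness]}&& H\big(W_\theta\mid A_{[1:N]}^{[\theta]},Q^{[\theta]}\big)=0,\label{eq:corr}\\
&\mbox{[Privacy]}&& Q_{\cT}^{[\theta]}\sim Q_{\cT}^{[\theta']}.\label{eq:priv}
\end{align}
Because the queries are independent of the messages, (\ref{eq:priv}) extends to everything that the coalition sees:
\begin{equation}\label{eq:view}
\big(Q_{\cT}^{[\theta]},A_{\cT}^{[\theta]},W_{[1:K]}\big)\sim\big(Q_{\cT}^{[\theta']},A_{\cT}^{[\theta']},W_{[1:K]}\big).
\end{equation}
In particular, the rate
\begin{equation}\label{eq:rate}
R=\frac{L}{\sum_{n=1}^N H(A_n^{[\theta]})}
\end{equation}
does not depend on $\theta$. Its supremum over all message sizes and schemes is the capacity $C$.

\subsection{Robust $T$-private PIR}
Here the user queries $M$ databases, and $Q^{[\theta]}$ comprises all $M$ queries. Privacy must hold for every $T$ of them, and (\ref{eq:corr}) must hold with $[1:N]$ replaced by any set of $N$ responding databases. The sum in (\ref{eq:rate}) runs over the responding set. Both of our bounds hold for each such set, so it does not matter whether one takes the worst case or an average.

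\section{Main Result: Capacity of Robust $T$-Private PIR}
We prove the two capacity theorems of \cite{SJ}.

\begin{theorem}[Sun and Jafar]\label{thm:main}
With $K$ messages and $N$ databases, $T$-private PIR has capacity
\begin{equation}\label{eq:cap}
C=\left(1+\frac{T}{N}+\cdots+\frac{T^{K-1}}{N^{K-1}}\right)^{-1}.
\end{equation}
\end{theorem}

\begin{theorem}[Sun and Jafar]\label{thm:robust}
For every $M\geq N$, robust $T$-private PIR also has capacity (\ref{eq:cap}).
\end{theorem}

Theorem \ref{thm:main} is the case $M=N$ of Theorem \ref{thm:robust}. The value of $M$ affects only the size of the field in our scheme, so we prove the two together.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:robust}: Achievability}
Fix a field $\F$ with $q\geq M$ and distinct elements $\alpha_1,\ldots,\alpha_M\in\F$. Messages are vectors in $\F^L$, and entropy is measured in $q$-ary units. For messages made of bits, take $q$ to be a power of two.

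If $T=N$, let $L=N$, regard each message as a polynomial of degree less than $N$, and have database $n$ return the values of all $K$ polynomials at $\alpha_n$. The queries are constant, any $N$ answers determine all messages, and the rate is $1/K$, as required. From now on, $T<N$. We will use the following standard fact.

\begin{lemma}[Hermite interpolation]\label{lem}
Let $U$ be a finite-dimensional vector space over $\F$, let $b\geq1$, and let $\mathcal{R}\subseteq[1:M]$ have $r$ elements. Then
\[
f\longmapsto\big(f(x+\alpha_n)\bmod x^b\big)_{n\in\mathcal{R}}
\]
is a linear bijection from $U[x]_{<rb}$ to $\big(U[x]_{<b}\big)^r$.
\end{lemma}

{\it Proof:} Taking coordinates in $U$, we may assume $U=\F$. A polynomial in the kernel is divisible by $\prod_{n\in\mathcal{R}}(x-\alpha_n)^b$, which has degree $rb$, so it is zero. Both spaces have dimension $rb$.\hfill\QED

\subsection{$K=2$ Messages, $N=3$ Responding Databases, $T=2$ Colluding Databases}
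This example shows the idea; the general proof does not depend on it. Let $L=9$, and suppose that $W_1$ is desired. By secret random linear maps of full rank, the user turns $W_1$ into three polynomials $u_0,u_1,u_2$ of degree less than $3$, and $W_2$ into one polynomial $v$ of degree less than $6$. Write $v(x+\alpha)=v(\alpha)+v'(\alpha)x+v^{(2)}(\alpha)x^2+\cdots$. Database $n$ is asked for five symbols.
\[
\begin{array}{|c|}\hline
\mbox{\footnotesize Database $n$}\\\hline
u_0(\alpha_n),\quad u_1(\alpha_n)\\
v(\alpha_n),\quad v'(\alpha_n)\\
u_2(\alpha_n)+v^{(2)}(\alpha_n)\\\hline
\end{array}
\]
Any three answers give \emph{two} Taylor coefficients of $v$ at \emph{three} points, and hence $v$. The user cancels $v^{(2)}(\alpha_n)$ and interpolates $u_0,u_1,u_2$. The rate is $9/15=(1+2/3)^{-1}$.

The queries to any two databases involve \emph{three} Taylor coefficients of $v$ at \emph{two} points. These are six random, linearly independent forms in $W_2$. The values of $u_0,u_1,u_2$ at those points are likewise six random, linearly independent forms in $W_1$. So the two messages look alike to the coalition.

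\subsection{Arbitrary $K$, $M$, $N$ and $T<N$}
\subsubsection{Query Structure}
Let $\cP_k$ be the space of polynomials in $\F[z_1,\ldots,z_K]$ that have degree less than $N-T$ in $z_k$ and degree less than $N$ in each other variable. Put
\[
d=\dim\cP_k=(N-T)N^{K-1},\qquad L=Nd.
\]
The query to database $n$ consists of $K$ linear maps $Q_{n,k}:\F^L\to\cP_k$, sent as matrices in the monomial bases. The answer is the polynomial
\begin{equation}\label{eq:answer}
A_n=\sum_{k=1}^K z_k^T\,Q_{n,k}W_k.
\end{equation}
Every monomial of $A_n$ has all its exponents less than $N$, and some exponent at least $T$. So $A_n$ is specified by $N^K-T^K$ coefficients, and
\[
R\geq\frac{Nd}{N(N^K-T^K)}=\frac{1-T/N}{1-(T/N)^K}=\left(1+\frac{T}{N}+\cdots+\frac{T^{K-1}}{N^{K-1}}\right)^{-1}.
\]
Nothing so far depends on the desired index. It remains to choose the maps $Q_{n,k}$.

\subsubsection{Specialization}
Suppose that $W_\theta$ is desired. Write $x=z_\theta$, and regard every polynomial as a polynomial in $x$. Then $\cP_k=U_k[x]_{<b_k}$, where $U_k$ is a space of polynomials in the other variables, $b_\theta=N-T$, and $b_k=N$ for $k\neq\theta$. Multiply the degree bound by $N$ for the desired message and by $T$ for the others:
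\[
\cV_\theta=U_\theta[x]_{<N(N-T)},\qquad \cV_k=U_k[x]_{<TN}\quad(k\neq\theta).
\]
Thus $\dim\cV_\theta=Nd=L$, and $\dim\cV_k=Td<L$ for $k\neq\theta$. For each $k$ independently, the user secretly draws $S_k$ uniformly from the surjective linear maps $\F^L\to\cV_k$. Note that $S_\theta$ is invertible. The queries are defined by
\begin{equation}\label{eq:query}
Q_{n,k}\,w=(S_kw)(x+\alpha_n)\bmod x^{b_k},\qquad w\in\F^L.
\end{equation}
With $f_k=S_kW_k$, the answer (\ref{eq:answer}) is now the polynomial (\ref{eq:formula}).

\medskip
{\it Correctness.} Let $g=\sum_{k\neq\theta}z_k^Tf_k$, which lies in $U_\theta[x]_{<NT}$. The factors $z_k^T$ in this sum do not involve $x$, so
\begin{equation}\label{eq:split}
A_n=\big(g(x+\alpha_n)\bmod x^N\big)+x^T\big(f_\theta(x+\alpha_n)\bmod x^{N-T}\big).
\end{equation}
Suppose that any $N$ databases respond. Reducing their answers modulo $x^T$ gives $g(x+\alpha_n)\bmod x^T$ for $N$ values of $n$. This determines $g$, by Lemma \ref{lem} with $(r,b)=(N,T)$. The user subtracts the first term of (\ref{eq:split}) and divides by $x^T$. What remains determines $f_\theta$, by Lemma \ref{lem} with $(r,b)=(N,N-T)$. Finally, $W_\theta=S_\theta^{-1}f_\theta$.

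\medskip
{\it Privacy.} A set $\cT$ of $T$ databases receives, for each $k$, the linear map
\[
Q_{\cT,k}=(Q_{n,k})_{n\in\cT}:\ \F^L\longrightarrow(\cP_k)^T.
\]
Whether or not $k=\theta$, the image $\cV_k$ of $S_k$ contains $U_k[x]_{<Tb_k}$. Hence $Q_{\cT,k}$ is surjective, by Lemma \ref{lem} with $(r,b)=(T,b_k)$. For any fixed invertible $L\times L$ matrix $G$ we have $S_kG\sim S_k$, so (\ref{eq:query}) gives $Q_{\cT,k}G\sim Q_{\cT,k}$. Any two surjections $\F^L\to(\cP_k)^T$ differ by such a $G$, because column operations bring the matrix of each to the form $[\,I\ \ 0\,]$. Therefore $Q_{\cT,k}$ is uniform over these surjections. The $K$ maps $Q_{\cT,k}$ are independent, since the $S_k$ are. Their joint distribution is thus the same for every $\theta$, which is (\ref{eq:priv}).\hfill\QED

\section{Proof of Theorems \ref{thm:main} and \ref{thm:robust}: Converse}
We follow the recursion of \cite{SJ_Multi,ZX}. Where Han's inequality \cite[Theorem 17.6.1]{CT} is usually invoked, we apply the chain rule directly. Take any scheme of positive rate and any $N$ responding databases, numbered $1,\ldots,N$. Define
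\[
D_k=H\big(A_{[1:N]}^{[k]}\mid Q^{[k]},W_{[1:k-1]}\big),\qquad k\in[1:K].
\]
The message $W_k$ is independent of $(Q^{[k]},W_{[1:k-1]})$, so correctness gives
\begin{equation}\label{eq:peel}
D_k-H\big(A_{[1:N]}^{[k]}\mid Q^{[k]},W_{[1:k]}\big)=I\big(W_k;A_{[1:N]}^{[k]}\mid Q^{[k]},W_{[1:k-1]}\big)=L.
\end{equation}
In particular, $D_K\geq L$. For $k<K$, expand $D_{k+1}=h_1+\cdots+h_N$, where
\[
h_n=H\big(A_n^{[k+1]}\mid A_{[1:n-1]}^{[k+1]},Q^{[k+1]},W_{[1:k]}\big),
\]
and let $\cT$ index the $T$ largest terms. Then
\begin{align}
D_k-L&\geq H\big(A_{\cT}^{[k]}\mid Q^{[k]},W_{[1:k]}\big)\label{eq:c1}\\
&=H\big(A_{\cT}^{[k+1]}\mid Q^{[k+1]},W_{[1:k]}\big)\label{eq:c2}\\
&\geq\sum_{n\in\cT}h_n\ \geq\ \frac{T}{N}D_{k+1}.\label{eq:c3}
\end{align}
Here (\ref{eq:c1}) comes from (\ref{eq:peel}). For (\ref{eq:c2}), note that given the queries to $\cT$, the other queries are independent of the pair formed by the messages and the answers of $\cT$. They may therefore be dropped from the conditioning on both sides, and then the two sides agree by (\ref{eq:view}). The first inequality in (\ref{eq:c3}) is the chain rule over $\cT$, with further answers added to the conditioning in each term. The second holds by the choice of $\cT$.

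Iterating $D_k\geq L+\frac{T}{N}D_{k+1}$, we obtain
\[
\frac{L}{R}=\sum_{n=1}^NH\big(A_n^{[1]}\big)\geq D_1\geq L\left(1+\frac{T}{N}+\cdots+\frac{T^{K-1}}{N^{K-1}}\right).
\]
This completes the proof of both theorems.\hfill\QED

\section{Conclusion}
The capacity of robust $T$-private PIR is attained by shifting and truncating polynomials. The interference is a single polynomial of degree less than $NT$ in the desired variable. That degree is small enough for $N$ answers to determine it, and large enough for the forms seen by $T$ databases to be linearly independent.

The layers of \cite{SJ} can be read off from (\ref{eq:answer}), although the proof never uses them. The coefficient of $z_1^{i_1}\cdots z_K^{i_K}$ involves exactly those messages $k$ for which $i_k\geq T$. Each set of $j\geq1$ messages therefore accounts for $(N-T)^jT^{K-j}$ coefficients, which is $N-T$ times the number of sums per database prescribed in \cite{SJ}. Accordingly, our messages have $(N-T)N^K$ symbols, compared with $N^K$ in \cite{SJ} and fewer in \cite{ZX}. This does not affect the capacity, and the requirement $q\geq M$ on the field does not grow with $K$. We leave open whether an equally short construction attains the minimum message length.

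\end{document}
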